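\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}

\title{Four-manifolds without origami forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A folded symplectic form is called \emph{origami} if the characteristics of
its fold are the fibers of a circle bundle. All closed oriented 4-manifolds
carry folded symplectic forms. We show that they do not all carry origami
forms.

We prove that an origami 4-manifold with $b_1>0$ satisfies
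$4b_1\le 5b_2+8c-4$, where $c$ is the largest rank of a free quotient of its
fundamental group. We also classify the origami 4-manifolds with $b_2=0$, up
to one exceptional case that would require a non-ruled symplectic 4-manifold
of negative Euler characteristic.

The resulting examples do not depend on the exceptional case. For a rational
homology 3-sphere $Y$, the product $S^1\times Y$ has an origami form exactly
when $Y$ is a circle bundle over $S^2$. Thus $S^1\times L(7,1)$ has one and the
homotopy equivalent manifold $S^1\times L(7,2)$ does not. Moreover, the
intersection form of any closed oriented 4-manifold is also that of a manifold
without origami forms.
\end{abstract}

\tableofcontents

\section{Introduction}

Pseudo-holomorphic curves, introduced by Gromov \cite{gromov}, place strong
restrictions on the topology of a closed symplectic 4-manifold. By the work of
McDuff \cite{mcduff}, Taubes \cite{taubes1,taubes2} and Liu \cite{liu}, such a
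manifold is either rational or ruled, or has a minimal model with $c_1^2\ge0$.
In the second case its Betti numbers obey $4b_1\le 5b^++4$ (compare
\cite{kotschick}).

No such restriction survives if the form may fold along a hypersurface, in the
sense of Cannas da Silva, Guillemin and Woodward \cite{cgw}. Cannas da Silva
\cite{cannas} proved by an $h$-principle that each closed oriented 4-manifold
has a folded symplectic form, and Baykur \cite{baykur} showed that both sides
of the fold can be taken to be Stein.

Much of the geometry built on folded forms needs more, namely that the
characteristics of the fold be the fibers of a circle bundle. Such forms are
called origami in \cite{cgp}. They are the forms with circle invariant fold for
which von Bergmann \cite{vb} set up a Fredholm theory of folded holomorphic
maps. They exist on $S^4$, on connected sums of symplectic manifolds taken with
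either orientation, and on the toric examples of \cite{cgp,holm_pires}. This
raises the existence problem: \emph{does every closed oriented 4-manifold have
an origami form?} As far as we know, no obstruction has been found.

In this article we answer the question in the negative. Let $c(X)$ be the
largest rank of a free quotient of $\pi_1(X)$. Theorem \ref{thm:inequality}
says that an origami 4-manifold with $b_1(X)>0$ satisfies
\[
  4b_1(X)\le 5b_2(X)+8c(X)-4 ,
\]
however many components the fold has. Theorem \ref{thm:classification}
describes the origami 4-manifolds with $b_2=0$. In Section \ref{sec:examples}
we deduce that, for a rational homology sphere $Y$, the product $S^1\times Y$
has an origami form if and only if $Y$ is $S^3$ or a lens space $L(n,1)$. So
existence is not determined by the homotopy type, even among parallelizable
manifolds. The description for $b_2=0$ contains one case that we cannot
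exclude. It has no effect on the examples, and we discuss it in Section
\ref{sec:exceptional} together with its bearing on homotopy spheres.

Our approach has a parallel in \cite{vb}. There a holomorphic curve that
reaches the fold is not continued across it. It is capped off at a closed
characteristic by a tunneling map, and the caps for the two sides are
``conjugate'': they have the same projection to the space of characteristics.
We collapse the characteristics, as in
the unfolding of \cite{cgw,cgp}. The resulting manifolds are closed, so the
theorems of McDuff, Taubes and Liu apply to them and the Fredholm theory of
\cite{vb} is not needed. They give a lower bound for the Euler characteristic
of each component of the complement of the fold. One kind of component spoils
the sum of these bounds, and we remove it by a topological construction resembling
tunneling.

The closest earlier use of a symplectic completion to obstruct a singular
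structure that we know of is due to Cavalcanti and Wensink \cite{cw}. They find
almost complex 4-manifolds without stable generalized complex structures.

\subsection{Origami Manifolds}

We first fix conventions and recall how an origami manifold falls into
symplectic pieces. Manifolds are smooth, and $X$ always denotes a closed
connected oriented 4-manifold. Surfaces are closed and connected. Homology has
real coefficients unless we say otherwise. We disregard orientations of lens
spaces and set $L(1,1)=S^3$.

\begin{definition}[Origami Form]
A closed 2-form $\omega$ on $X$ is \emph{folded symplectic} if $\omega^2$
vanishes transversely, along a hypersurface $Z$, and $\omega|_Z$ is nowhere
zero. It is an \emph{origami form} if in addition the leaves of
$\ker(\omega|_Z)$ are the fibers of an oriented circle bundle $Z\to B$. We
allow $Z$ to be disconnected or empty.
\end{definition}

\begin{definition}[Piece]
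A \emph{piece} is a closed connected symplectic 4-manifold $M$ together with
finitely many disjoint embedded symplectic surfaces $B_i$. We write $g_i$ for
the genus of $B_i$ and $e_i$ for its self-intersection. The \emph{exterior} $W$
of the piece is the complement of disjoint open tubular neighborhoods of the
$B_i$.
\end{definition}

The boundary of $W$ consists of the oriented normal circle bundles of the
$B_i$. We denote by $b^\pm(W)$ the positive and negative index of the
intersection form of $W$, always taken with the symplectic orientation. If there
are $m$ surfaces, we have the exact sequence
\begin{equation}\label{eq:sequence}
  H_2(W)\to H_2(M)\to\R^m\to H_1(W)\to H_1(M)\to0,
\end{equation}
in which the second map records the intersection numbers with the $B_i$.

\begin{definition}[Conjugate Decomposition]
A \emph{conjugate decomposition} of $X$ consists of
\begin{enumerate}[(i)]
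\item finitely many disjoint closed connected hypersurfaces, called
  \emph{folds}, each given as an oriented circle bundle over an oriented
  surface, and
\item an identification of each component of $X$, cut open along the folds,
  with the exterior of a piece, respecting these bundle structures and the
  orientations of their fibers and bases.
\end{enumerate}
\end{definition}

Each fold is then the normal circle bundle of two surfaces, which we call
\emph{conjugate}. They have the same genus $g$ and the same self-intersection
$e$, and we call $(g,e)$ the \emph{type} of the fold. A fold with $g=0$ and
$e\ne0$ is the lens space $L(|e|,1)$, and we call it a \emph{lens fold}.

\begin{lemma}[\cite{cgw,cgp}]\label{lem:unfolding}
An origami form on $X$ determines a conjugate decomposition whose folds are the
components of $Z$. If $b_2(X)=0$, then every fold has $e\neq0$.
\end{lemma}

\begin{proof}
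Let $\alpha$ be a connection form on $Z\to B$. The form $\omega|_Z$ is pulled
back from an area form $\omega_B$. By the normal form theorem of \cite{cgw} we
have $\omega=\omega_B+d(r^2\alpha)$ on a collar $(-\epsilon,\epsilon)\times Z$.
On either side of $r=0$ this is the standard symplectic form on a punctured
neighborhood of the zero section of $Z\times_{S^1}\C$, with radius $|r|$.
Adding the zero section on each side gives the pieces. A fold with $e=0$ has a
section, and $\omega$ has non-zero integral over it, so in that case
$b_2(X)>0$.
\end{proof}

Our obstructions use the origami form only through this lemma.

\section{Motivating Example}\label{sec:motivating}

Before looking for obstructions we describe the origami forms that will turn
out to be typical when $b_2=0$.

The construction in Lemma \ref{lem:unfolding} can be reversed: two symplectic
surfaces with symplectomorphic neighborhoods can be joined along a fold
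\cite{cgp}. Joining two copies of $\CP^2$ along a line gives $S^4$. Joining them
along a conic gives the double of the exterior of the conic, which we denote by
$Q$. It is a rational homology sphere with $\pi_1(Q)=\Z/2$. Joining along the
exceptional spheres of two small blow-ups, one made where $\omega^2>0$ and one
where $\omega^2<0$, shows that a connected sum of origami manifolds with
non-empty folds is again origami.

\begin{definition}[Fibered Circle Bundle]
Let $N$ be a closed oriented 3-manifold that fibers over $S^1$ with fiber a
surface $B$. A \emph{fibered circle bundle} is the total space of a principal
circle bundle over such an $N$ whose Euler class is non-zero on $B$.
\end{definition}

\begin{lemma}\label{lem:example}
Every fibered circle bundle has an origami form with non-empty fold.
\end{lemma}

\begin{proof}
By Thurston's argument \cite{thurston}, a class in $H^2(N)$ that is non-zero on
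the fiber has a closed representative that is an area form on every fiber. So
there is a connection form $\alpha$ whose curvature $\beta=d\alpha$ has this
property. Let $t\in\R/2\pi\Z$ be the coordinate on the base of $N$, put
$f=2+\cos t$, and set $\omega=d(f\alpha)$. Then
\[
  \omega^2=2ff'\,dt\wedge\alpha\wedge\beta
\]
vanishes transversely at $t=0$ and $t=\pi$. On these hypersurfaces $\omega$
restricts to $f\beta$, whose kernel is tangent to the circles.
\end{proof}

In particular $S^1\times L(n,1)$ is origami. The same formula, with $\alpha$ the
standard contact form, defines a folded form on $S^1\times L(7,2)$. Its
characteristics are all closed, but they form a Seifert fibration with two
exceptional fibers. One might hope to trade these fibers for folds over surfaces
of high genus.

The Euler characteristic suggests why this fails. It is additive over the
exteriors, and removing a surface of genus $g$ from a piece raises it by $2g-2$.
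High genus therefore has to be paid for by pieces $M$ with very negative Euler
characteristic. Pseudo-holomorphic curves limit the supply of those, as we show
next.

\section{Pseudo-Holomorphic Curves in the Pieces}

In this section we work with one piece at a time. We collect the results on
closed symplectic manifolds that we need and turn them into estimates for the
exterior.

\subsection{Closed Symplectic Four-Manifolds}

Let $M$ be a closed connected symplectic 4-manifold with canonical class $K$. We
identify classes with their Poincar\'e duals. Then $K^2=2\chi(M)+3\sigma(M)$,
and a symplectic surface $B$ of genus $g$ and square $e$ satisfies the
adjunction formula $K\cdot B=2g-2-e$. An \emph{exceptional class} is the class
of a symplectic sphere of square $-1$.

We call $M$ \emph{ruled of genus $h$} if it is obtained by $k\ge0$ blow-ups from
a symplectic sphere bundle over a surface $\Sigma$ of genus $h$. Then
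$\chi(M)=4-4h+k$ and $b^+(M)=1$. We write $F$ for the fiber class and
$E_1,\dots,E_k$ for the classes of the blow-ups. The classes $F-E_j$ are
exceptional too. We also count $\CP^2$ as ruled of genus $0$.

\begin{theorem}[McDuff \cite{mcduff}]\label{thm:mcduff}
Let $B\subset M$ be a symplectic sphere of square $e\ge0$. Then $M$ is ruled. If
$e=0$, the ruling can be chosen with $F=[B]$. If $e>0$ and no exceptional class
is orthogonal to $[B]$, then either $(M,B)$ is $\CP^2$ with a line or a conic,
or $M$ is a symplectic sphere bundle over $S^2$, $B$ is a section and $e\ge2$.
\end{theorem}

\begin{theorem}[\cite{gromov,mcduff}, see also \cite{wendl}]\label{thm:spheres}
Let $J$ be any compatible almost complex structure on $M$. Every exceptional
class is represented by a connected union of $J$-holomorphic spheres, counted
with multiplicities. The fiber class of a ruling is represented by such a union
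through any given point.
\end{theorem}

Disjoint symplectic surfaces can be made holomorphic for a single compatible
$J$. Positivity of intersections then shows that
\begin{equation}\label{eq:positive}
  E\cdot B\ge0
\end{equation}
for every exceptional class $E$ and every symplectic surface $B$ with $g\ge1$ or
$e\ge0$.

\begin{theorem}[Taubes \cite{taubes1,taubes2}, Liu \cite{liu}]\label{thm:taubes}
Suppose $M$ is not ruled. Write $K=K_0+E_1+\dots+E_k$, where $K_0$ is the
canonical class of the minimal model $M_0$ and the $E_j$ are the classes that
are blown down. Then $K_0^2\ge0$, and $K_0\cdot B\ge0$ for every symplectic
surface $B\subset M$ with $B^2\ge0$.
\end{theorem}

We recall how the last assertion follows from the cited work. If $b^+=1$, then
$K_0$ lies in the closed forward cone by \cite{liu}, and so does $B$. If
$b^+>1$, then $-K_0+\sum E_j$ is a Seiberg--Witten basic class by
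\cite{taubes1} and the blow-up formula. As $B$ is not a sphere, the adjunction
inequality \cite{km,mst} gives $(-K_0+\sum E_j)\cdot B\le K\cdot B$, which is
the claim.

\begin{lemma}\label{lem:ruled_surfaces}
Let $M\ne\CP^2$ be ruled of genus $h$ with $k$ blow-ups. Let $B$ be a symplectic
surface of genus $g$, square $e$ and degree $d=B\cdot F$.
\begin{enumerate}[(i)]
\item If $g\ge1$ then $d\ge1$. If $g=0$ and $h\ge1$ then $d=0$.
\item If $g,h\ge1$ then $g-1\ge d(h-1)$.
\item Let $h\ge1$. If $d=1$ then $g=h$. If $g=h$ and $e>0$ then $d=1$.
\item A family of disjoint surfaces with $d=0$ and $e\ne0$ has at most $k$
  members.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\ge1$, make $B$ holomorphic and represent $F$ by spheres through a point of
$B$. None of them covers $B$, so $d\ge1$. The number $d$ is the degree of the
projection $B\to\Sigma$. This gives the rest of (i), and (ii) is Kneser's
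inequality for maps between surfaces.

For (iii), choose a real class $S$ with $S\cdot F=1$ and $S^2=S\cdot E_j=0$.
Then $K=-2S+(2h-2)F+\sum E_j$ and $B=dS+aF-\sum m_jE_j$ for some $a$, with
$m_j=B\cdot E_j$. Computing $B^2+d\,K\cdot B$ in two ways gives
\[
  d(2g-2)-(d-1)e=d^2(2h-2)+\sum_j m_j(d-m_j).
\]
In both cases of (iii) we have $g\ge1$, so $0\le m_j\le d$ by
\eqref{eq:positive}. If $d=1$ the sum vanishes and $g=h$. If $g=h$, $e>0$ and
$d\ge2$, the left side is smaller than the right side.

For (iv), the intersection form on $F^\perp$ has rank $k$.
\end{proof}

\subsection{The Weight of a Piece}

\begin{definition}[Weight]
Let $s$ be the number of surfaces of a piece that are spheres of non-zero
square. The \emph{weight} of the piece is $\mu(W)=\chi(W)+s$.
\end{definition}

The weight is the Euler characteristic of $W$ after the lens spaces in its
boundary are coned off. If none of the surfaces is a sphere of square zero, then
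\begin{equation}\label{eq:weight}
  \mu(W)=\chi(M)-s+\sum_{g_i\ge1}(2g_i-2).
\end{equation}

\begin{proposition}\label{prop:nonruled}
If $M$ is not ruled, then every $B_i$ with $e_i>0$ has $g_i\ge2$, and
\[
  2\mu(W)+3b^+(W)\ \ge\ \sum_{e_i>0}(4g_i-7)\ \ge\ 0 .
\]
\end{proposition}

\begin{proof}
If $e_i\ge0$, then all terms on the right of
\begin{equation}\label{eq:KB}
  2g_i-2-e_i=K_0\cdot B_i+\sum_j E_j\cdot B_i
\end{equation}
are non-negative, by Theorem \ref{thm:taubes} and \eqref{eq:positive}. So
spheres have negative square, surfaces of positive square have genus at least
two, and tori of square zero are orthogonal to all $E_j$.

Let $p$ and $q$ be the numbers of surfaces of positive and of negative square,
and let $z$ be the number with square zero and genus at least two. Then $s\le q$.
We claim that
\begin{equation}\label{eq:k}
  k\le b^-(W)+q+z .
\end{equation}
The span of the $E_j$ is negative definite of dimension $k$. Its subspace $V$
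orthogonal to all $B_i$ with $e_i\le0$ has dimension at least $k-q-z$. The
linear map
\[
  x\longmapsto x-\sum_{e_i>0}\frac{x\cdot B_i}{e_i}\,B_i
\]
does not increase squares. It therefore embeds $V$ as a negative definite
subspace of the orthogonal complement of all the $B_i$. By \eqref{eq:sequence}
this complement is the image of $H_2(W)$, which proves \eqref{eq:k}.

Novikov additivity gives $\sigma(M)=b^+(W)-b^-(W)+p-q$. Hence
\[
  2\chi(M)=K_0^2-k-3\sigma(M)\ \ge\ -3b^+(W)-3p+2q-z .
\]
Inserting this in \eqref{eq:weight} we find
\[
  2\mu(W)+3b^+(W)\ \ge\ 2(q-s)-3p-z+\sum_{g_i\ge1}(4g_i-4).
\]
Each surface counted by $z$ contributes at least $4$ to the last sum, and the
proposition follows.
\end{proof}

\begin{proposition}\label{prop:ruled}
\begin{enumerate}[(i)]
\item Suppose exactly $t\ge1$ of the $B_i$ are spheres of square zero. Then $M$
  is ruled of some genus $h$, all $B_i$ are spheres, and $\mu(W)\ge4-4h-2t$.
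\item Suppose $M$ is ruled of genus $h$ and no $B_i$ is a sphere of square zero.
  If $h=0$ then $\mu(W)\ge2$. If $h\ge1$ then $s\le k$ and
  \[
    \mu(W)\ge(2h-2)\Big(\sum_i B_i\cdot F-2\Big).
  \]
\end{enumerate}
\end{proposition}

\begin{proof}
In case (i) one of the $B_i$ represents $F$, by Theorem \ref{thm:mcduff}. All
$B_i$ then have degree zero. By Lemma \ref{lem:ruled_surfaces} they are spheres
and $s\le k$, so $\mu(W)=4-4h+k-s-2t\ge4-4h-2t$.

In case (ii) with $h=0$ we use \eqref{eq:weight} together with
$\chi(M)=2+b_2(M)$ and $s\le b_2(M)$. For $h\ge1$ we use \eqref{eq:weight} and
parts (i), (ii) and (iv) of Lemma \ref{lem:ruled_surfaces}.
\end{proof}

\section{Crossing the Fold}

We now add up the weights. Lens folds behave like the necks of a connected sum,
so we first cut along them. Then we remove the ruled pieces of negative weight
that are attached along a single fold.

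\subsection{Blocks}

\begin{definition}[Block]
A \emph{block} is a compact connected oriented 4-manifold $U$ obtained from
finitely many exteriors of pieces by gluing in conjugate pairs all boundary
components, except those that lie over spheres of non-zero square. Its weight
$\mu(U)$ is the sum of the weights of its pieces.
\end{definition}

Coning off the boundary components of a block gives a closed oriented rational
homology manifold with Euler characteristic $\mu(U)$ and with the same $b_1$ and
$b_2$ as $U$. By Poincar\'e duality
\begin{equation}\label{eq:block}
  \mu(U)=2-2b_1(U)+b_2(U).
\end{equation}

Cutting a conjugate decomposition of $X$ along its lens folds produces blocks
$U_j$. Let $\Gamma$ be the graph with a vertex for each block and an edge for
each lens fold. For any connected space we write $c(\cdot)$ for the largest rank
of a free quotient of its fundamental group.

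\begin{lemma}\label{lem:blocks}
We have
\[
  b_1(X)=b_1(\Gamma)+\sum b_1(U_j),\qquad
  b_2(X)=\sum b_2(U_j),\qquad
  c(X)\ge b_1(\Gamma)+\sum c(U_j).
\]
\end{lemma}

\begin{proof}
The equalities follow from the Mayer--Vietoris sequence, since lens spaces are
rational homology spheres. A surjection of $\pi_1(U_j)$ onto a free group $G_j$
kills the finite fundamental groups of the boundary components. By van Kampen's
theorem such surjections combine to a surjection of $\pi_1(X)$ onto the free
product of $\pi_1(\Gamma)$ and the $G_j$.
\end{proof}

\subsection{Tunneling Through a Ruled Piece}

For a circle invariant fold, a tunneling map of \cite{vb} amounts to a map to
the space of characteristics together with a lift to the fold, which breaks down
where the map runs into a closed characteristic. In the next proof we construct
continuous data of this kind on a whole exterior.

\begin{lemma}\label{lem:tunneling}
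Let $U$ be a block. Suppose that one of its pieces is ruled of genus $h\ge1$ and
has exactly one surface $B$ of positive genus, and that $B\cdot F=1$. Then there
is a block $U'$ with fewer pieces such that
\[
  b_1(U')=b_1(U),\qquad b_2(U')\le b_2(U),\qquad c(U')\le c(U).
\]
\end{lemma}

\begin{proof}
Let $M$ be this piece and $W$ its exterior. By Proposition \ref{prop:ruled}(i)
its other surfaces are spheres of non-zero square. So $W$ meets the rest of $U$
only along the fold $Z\to B$. Let $D$ be the closed tubular neighborhood of the
surface conjugate to $B$, regarded as a disk bundle over $B$ with boundary $Z$.
Replacing $W$ by $D$ gives a block $U'$: we discard the piece $M$, and in the
neighboring piece we forget the conjugate surface.

By Lemma \ref{lem:ruled_surfaces}(iii) the surface $B$ has genus $h$, so the
degree one map $B\to\Sigma$ is a homotopy equivalence. Compose $W\to\Sigma$ with
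a homotopy inverse. After a homotopy this gives a map $r:W\to B$ that extends the
bundle projection of $Z$. The disk bundle $r^*D$ has a tautological section over
$Z$, which extends over $W$ because the fibers are convex. The result is a map
$W\to D$ that covers $r$ and is the identity on $Z$. Extend it by the identity to
a map $\phi:U\to U'$.

Since $\pi_1(Z)\to\pi_1(D)$ is onto, $\phi$ is onto on fundamental groups, and so
$c(U')\le c(U)$. The spheres of the piece are mutually orthogonal, have non-zero
squares and have degree zero, whereas $B$ has degree one. Hence the classes of
all its surfaces are linearly independent, and $H_1(W)\cong H_1(M)$ by
\eqref{eq:sequence}. Thus $W\to D$ is an isomorphism on $H_1$, and the
Mayer--Vietoris sequence gives $b_1(U')=b_1(U)$. Finally, by \eqref{eq:weight},
\[
  \mu(U)-\mu(U')=\mu(W)-\chi(D)=k-s\ge0,
\]
so $b_2(U')\le b_2(U)$ by \eqref{eq:block}.
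\end{proof}

\subsection{The Inequality}

\begin{proposition}\label{prop:block}
Every block with $b_1(U)>0$ satisfies $4b_1(U)\le5b_2(U)+8c(U)-4$.
\end{proposition}

\begin{proof}
Put $c=c(U)$, so that $c\ge1$. By \eqref{eq:block} we have to show that
\begin{equation}\label{eq:goal}
  2\mu(U)+3b_2(U)\ge8-8c .
\end{equation}
We use induction on the number of pieces and distinguish three cases.

Suppose first that some piece has a sphere of square zero among its surfaces. By
Proposition \ref{prop:ruled}(i) all its surfaces are spheres, so it meets its
neighbors in $U$ along folds of type $(0,0)$. Since $U$ is connected, Proposition
\ref{prop:ruled}(i) applies to every piece. Let $\Delta$ be the graph formed by
the pieces and the interior folds of $U$, and let $h_v$ be the genus of the piece
at the vertex $v$. Summing over the vertices gives
\[
  \mu(U)\ge4\Big(1-b_1(\Delta)-\sum h_v\Big).
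\]
The projection of each exterior to the base of its ruling is onto on fundamental
groups, and it kills the groups of the boundary components, which lie over
spheres. So $\pi_1(U)$ maps onto the free product of $\pi_1(\Delta)$ and surface
groups of genus $h_v$. Therefore $c\ge b_1(\Delta)+\sum h_v$, and \eqref{eq:goal}
holds.

From now on there are no spheres of square zero. Suppose next that some ruled
piece has negative weight. By Proposition \ref{prop:ruled}(ii) it has genus
$h\ge2$, and the sum of the degrees of its surfaces is $0$ or $1$. If the sum is
$0$, all its surfaces are spheres and $U$ is its exterior. Then $c\ge h$ and
$\mu(U)\ge4-4h$, which gives \eqref{eq:goal}. If the sum is $1$, we apply Lemma
\ref{lem:tunneling}, and the proposition for $U'$ implies the proposition for
$U$.

In the remaining case every piece satisfies $2\mu(W)+3b^+(W)\ge0$, by Proposition
\ref{prop:nonruled}. In each $H_2(W)$ choose a positive definite subspace of
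dimension $b^+(W)$. For the intersection form of $U$ these subspaces are
definite, of one sign or the other, and mutually orthogonal. Hence
$\sum b^+(W)\le b_2(U)$, and $2\mu(U)+3b_2(U)\ge0\ge8-8c$.
\end{proof}

\begin{theorem}\label{thm:inequality}
Let $X$ be a closed connected oriented 4-manifold with an origami form and
$b_1(X)>0$. Then
\[
  4b_1(X)\le5b_2(X)+8c(X)-4 .
\]
In particular $4b_1(X)\le5b_2(X)+4$ unless $\pi_1(X)$ maps onto a non-abelian
free group.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:block} to each block with $b_1>0$. If
$b_1(\Gamma)>0$, add the inequality $4b_1(\Gamma)\le8b_1(\Gamma)-4$. Since
$b_1(X)>0$ we have at least one inequality, and by Lemma \ref{lem:blocks} their
sum implies the claim.
\end{proof}

Equality holds for every fibered circle bundle with $b_2=0$.

\section{Origami Manifolds with $b_2=0$}

When $b_2=0$ the weights are non-negative and add up to at most two on each
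block. This leaves so little room that we can identify the pieces.

\subsection{Reduced Pieces}

\begin{definition}[Reduced Piece]
A piece is \emph{reduced} if the classes $[B_i]$ form a basis of $H_2(M)$ and no
$B_i$ is a sphere of square $-1$.
\end{definition}

In a reduced piece all $e_i$ are non-zero, exactly $b^+(M)$ of them are positive,
and $b^+(W)=0$. Equation \eqref{eq:weight} becomes
\begin{equation}\label{eq:reduced}
  \mu(W)=2-2b_1(M)+\sum_{g_i\ge1}(2g_i-1).
\end{equation}
When $b^+(M)=1$ we write $B_0$ for the surface of positive square.

\begin{lemma}\label{lem:exact}
Consider a reduced piece with $b^+(M)=1$, and a compatible $J$ for which all
$B_i$ are holomorphic. Every irreducible $J$-holomorphic curve $C$ with
$C\cdot B_0=0$ is one of the $B_i$. Moreover $E\cdot B_0\ge1$ for every
exceptional class $E$.
\end{lemma}

\begin{proof}
If $C$ is none of the $B_i$, then all coefficients in
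\[
  [C]=\sum_{i\ne0}\frac{C\cdot B_i}{e_i}\,[B_i]
\]
are non-positive. This is impossible because $C$ has positive area.

Suppose $E\cdot B_0=0$, and represent $E$ as in Theorem \ref{thm:spheres}. Each
component meets $B_0$ non-negatively, so each is orthogonal to $B_0$ and hence
covers some $B_i$. The union is connected, so $E$ is a multiple of the class of a
single sphere $B_i$. Then $e_i=-1$, which is excluded. Now use
\eqref{eq:positive}.
\end{proof}

We call a piece a \emph{product} if it has two surfaces and its exterior is the
product of a circle bundle with an interval, compatibly with the two boundary
fibrations and with the orientations of their bases.

\begin{lemma}\label{lem:standard}
Consider a reduced piece that is ruled of genus $h$, and suppose $B_0$ has genus
$h$. Then the piece is $\CP^2$ with a line or a conic, or it is a product.
\end{lemma}

\begin{proof}
If $h=0$, Lemma \ref{lem:exact} and Theorem \ref{thm:mcduff} show that either we
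have $\CP^2$ with a line or a conic, or $B_0$ is a section of square at least two
of a sphere bundle. If $h\ge1$, then $B_0\cdot F=1$ by Lemma
\ref{lem:ruled_surfaces}(iii). In that case $k=0$, since otherwise one of the
exceptional classes $E_1$ and $F-E_1$ would contradict Lemma \ref{lem:exact}.

So we may assume that $M$ is a sphere bundle and $B_0\cdot F=1$. Put $e=e_0$.
There is exactly one more surface $B_1$. It is orthogonal to $B_0$, so
$B_1=d(B_0-eF)$ for an integer $d\ne0$, which is its degree. The adjunction
formula reads
\[
  2g_1-2=d(2h-2)-ed(d-1).
\]
If $h\ge1$, parts (i) and (ii) of Lemma \ref{lem:ruled_surfaces} force $d=1$. If
$h=0$ we get $(d-1)(2+ed)\le0$ with $e\ge2$, so $d=1$ or $(e,d)=(2,-1)$. In the
last case $M$ is $S^2\times S^2$, which has a second ruling \cite{mcduff}, with
fiber class $B_0-F$. For that ruling both surfaces have degree one. Thus we may
assume $d=1$, and then $g_1=h$.

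Make $B_0$ and $B_1$ holomorphic, and consider a connected union of holomorphic
spheres in the class $F$. As $F\cdot B_0=1$, Lemma \ref{lem:exact} shows that it
consists of one simple sphere $C$ and possibly some covers of $B_1$, so
$C=F-mB_1$ with $m\ge0$. If $h\ge1$, no sphere covers $B_1$, and $m=0$. If $h=0$,
the adjunction inequality for $C$ gives
\[
  -2\le C^2+K\cdot C=-2-em(m+1),
\]
and again $m=0$. So the holomorphic spheres in the class $F$ do not degenerate.
They are embedded and are the fibers of a smooth fibration of $M$
\cite{mcduff,wendl}. By positivity of intersections $B_0$ and $B_1$ are disjoint
sections of it, and they induce the same orientation on its base. The structure
group therefore reduces to the rotations fixing two poles. By uniqueness of
tubular neighborhoods the piece is a product.
\end{proof}

\begin{lemma}\label{lem:reduced_weights}
Consider a reduced piece.
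\begin{enumerate}[(i)]
\item If it is not ruled, it has a surface of genus at least two, and
  $\mu(W)\ge1$.
\item If it is ruled of genus $0$, then $\mu(W)\ge2$. If $\mu(W)=2$, it is
  $\CP^2$ with a line or a conic, or a product whose surfaces are spheres.
\item If it is ruled of genus $h\ge1$, it has at least two surfaces of positive
  genus, and $\mu(W)\ge0$. If $\mu(W)=0$, it is a product.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Proposition \ref{prop:nonruled}, because $b^+(W)=0$ and
some $e_i$ is positive. In (ii), equation \eqref{eq:reduced} shows that
$\mu(W)\ge2$, with equality only if all surfaces are spheres. In (iii) there are
$k+2$ surfaces, of which at most $k$ are spheres, and these spheres have negative
square since they lie in $F^\perp$. The other surfaces have genus at least $h$.
As $b_1(M)=2h$, equation \eqref{eq:reduced} gives $\mu(W)\ge0$, with equality
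only if $B_0$ has genus $h$. In both equality cases Lemma \ref{lem:standard}
applies.
\end{proof}

\subsection{The Classification}

\begin{definition}[Exceptional Piece]
A reduced piece is \emph{exceptional} if $M$ is not ruled, $b_1(M)=2$,
$b^+(M)=1$, the surface $B_0$ has genus two, and all other $B_i$ are spheres.
\end{definition}

\begin{theorem}\label{thm:classification}
Let $X$ be a closed connected oriented 4-manifold with an origami form and
$b_2(X)=0$. Then $X$ is diffeomorphic to $S^4$ or to a connected sum of
manifolds of the following kinds:
\begin{enumerate}[(I)]
\item fibered circle bundles;
\item the manifold $Q$;
\item manifolds with a conjugate decomposition in which every block has $b_1=0$
  and some piece is exceptional.
\end{enumerate}
The folds in a summand of kind (III) are among those of the given form, and they
have the same types.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:unfolding} all folds have $e\ne0$. In each piece the orthogonal
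complement of the $[B_i]$ is therefore non-degenerate. It is also the image of
$H_2(W)$, on which the intersection form vanishes because $W\subset X$. So it is
zero, and the $[B_i]$ form a basis of $H_2(M)$.

Cut $X$ along the folds of type $(0,\pm1)$, which are 3-spheres, and cap the new
boundary components with balls. This writes $X$ as the connected sum of the
resulting closed manifolds and some copies of $S^1\times S^3$, which is of kind
(I). Capping a boundary component of type $(0,-1)$ amounts to blowing down the
corresponding sphere, and this can be done symplectically without changing the
other surfaces. After these blow-downs all pieces are reduced. A reduced piece
that has a sphere of square $+1$ is ruled, and it has genus $0$ by Lemma
\ref{lem:ruled_surfaces}(i). By Lemma \ref{lem:exact} and Theorem
\ref{thm:mcduff} it is $\CP^2$ with a line, so it contributes a summand $S^4$.

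It remains to treat a summand, again called $X$, whose pieces are all reduced and
which has no fold of type $(0,\pm1)$. For each of its blocks, \eqref{eq:block}
says that
\[
  \sum_{W\subset U}\mu(W)=2-2b_1(U),
\]
and every term on the left is non-negative by Lemma \ref{lem:reduced_weights}.
So $b_1(U)$ is $0$ or $1$.

If $b_1(U)=1$, all pieces of $U$ have weight zero. They are products over
surfaces of positive genus. Then $U$ has no boundary, so $U=X$.

Suppose $b_1(U)=0$ and some piece of $U$ is ruled of genus $0$. That piece has
weight two and all its surfaces are spheres, so $U$ is its exterior. The piece is
a product or $\CP^2$ with a conic.

Suppose $b_1(U)=0$ and no piece of $U$ is ruled of genus $0$. Then every piece
has a surface of positive genus, and the pieces and interior folds of $U$ form a
tree with at least one edge. This tree has at least two leaves. By Lemma
\ref{lem:reduced_weights} the leaves are not ruled, and so each has weight
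exactly one. The spheres in a leaf have negative square. Hence $b^+(M)=1$, and
$B_0$ is the only surface of positive genus. Proposition \ref{prop:nonruled}
gives $g_0\ge2$ and $4g_0-7\le2$, so $g_0=2$. Then $b_1(M)=2$ by
\eqref{eq:reduced}, and the leaf is exceptional. In this case $X$ is of kind
(III).

If $X$ is not of kind (III), each of its pieces is thus a product or $\CP^2$ with
a conic. They are arranged in a cycle or in a chain. A cycle of products is a
circle bundle over the mapping torus of an orientation preserving diffeomorphism
of a surface. The bundle is orientable because $X$ is, and its Euler class takes
the value $\pm e\ne0$ on the surface. So $X$ is of kind (I).

In a chain we absorb the products into collars. This leaves two exteriors of
conics, glued by a fiber preserving diffeomorphism that covers an orientation
preserving diffeomorphism of $S^2$. Both conics have square $4$, so the gluing
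preserves the orientation of the fibers as well. Such a map is isotopic to the
identity, because $\mathrm{Diff}^+(S^2)$ is connected and $H^1(S^2;\Z)=0$. Hence
$X$ is $Q$.
\end{proof}

\section{Examples of Manifolds without Origami Forms}\label{sec:examples}

Each of the two theorems yields a family of examples. Neither family depends on
whether exceptional pieces exist.

\subsection{Mapping Tori}

\begin{theorem}\label{thm:mapping_tori}
Let $X$ be the mapping torus of an orientation preserving diffeomorphism of a
closed connected oriented 3-manifold $Y$, and suppose $b_2(X)=0$. If $X$ has an
origami form, then $Y$ is diffeomorphic to a principal circle bundle with
non-zero Euler number over an oriented surface.
\end{theorem}

\begin{proof}
Since $\chi(X)=0$ we have $b_1(X)=1$, and the infinite cyclic cover of $X$ is
$\R\times Y$. By Theorem \ref{thm:classification} we can write $X=X_0\#X_1$,
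where $b_1(X_0)=1$ and $X_0$ is of kind (I) or (III).

Suppose $X_0$ is of kind (I), and that the fiber $Z$ of $X_0\to S^1$ is a circle
bundle over a surface of positive genus. Passing to the infinite cyclic cover
shows that $\pi_1(Y)$ is the free product of $\pi_1(Z)$ and infinitely many
copies of $\pi_1(X_1)$. It is finitely generated, so $\pi_1(Y)\cong\pi_1(Z)$.
This group is infinite, not cyclic, and not a free product. By the Poincar\'e
conjecture \cite{morgan_tian} the manifold $Y$ is irreducible, and as $Z$ is
Haken, Waldhausen's theorem \cite{waldhausen} gives $Y\cong Z$.

In all other cases $X$ contains a non-separating lens space $L=L(n,1)$ with
$n\ge1$. For kind (III) this follows from Lemma \ref{lem:blocks}, which gives
$b_1(\Gamma)=1$. The hypersurface $L$ is dual to a generator of $H^1(X;\Z)$, so
it lifts to a hypersurface separating the two ends of $\R\times Y$. The
projection $L\to Y$ has degree $\pm1$ and is therefore onto on fundamental
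groups. Thus $\pi_1(Y)$ is finite cyclic, and $Y$ is a lens space
\cite{morgan_tian}. We show that $Y\cong L$.

We begin with Hantzsche's argument \cite{hantzsche}, using integer coefficients.
For a large interval $I$ write $I\times Y=V_-\cup_LV_+$, with
$\partial V_\pm=L\sqcup Y_\pm$, and put $G_\pm=H_1(V_\pm,Y_\pm)$. The projection
to $Y$ gives splittings $H_1(V_\pm)=H_1(Y)\oplus G_\pm$. Since $H_2(Y)=0$, the
Mayer--Vietoris sequence yields
\[
  H_1(L)\cong H_1(Y)\oplus G_-\oplus G_+ ,
\]
so $G_\pm$ are finite. Duality, excision and the sequence of the triple
$(I\times Y,V_-,Y_-)$ give
\[
  G_+\cong H^3(V_+,L)\cong H^3(I\times Y,V_-)\cong H^2(V_-,Y_-).
\]
The torsion subgroup of the last group is isomorphic to $G_-$, so $G_+\cong G_-$.
As $H_1(L)$ is cyclic, both groups vanish. Hence $\pi_1(L)\to\pi_1(Y)$ is an
isomorphism.

The preimage of $V_+$ in $\R\times S^3$ is therefore bounded by two 3-spheres, on
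each of which the deck group $\Z/n$ acts linearly. Capping them with balls gives
a homology 4-sphere with a smooth action of $\Z/n$ that fixes two points and is
free elsewhere. By a theorem of Atiyah and Bott \cite[Theorem 7.27]{atiyah_bott},
the tangent representations at the two fixed points of such an action are
isomorphic. So $Y\cong L$.
\end{proof}

\begin{corollary}\label{cor:products}
Let $Y$ be a rational homology 3-sphere. Then $S^1\times Y$ has an origami form
if and only if $Y$ is diffeomorphic to $L(n,1)$ for some $n\ge1$.
\end{corollary}

\begin{proof}
We have $b_2(S^1\times Y)=0$, and a circle bundle over a surface of positive
genus has $b_1>0$. Apply Theorem \ref{thm:mapping_tori} and Lemma
\ref{lem:example}.
\end{proof}

The lens spaces $L(7,1)$ and $L(7,2)$ are homotopy equivalent but not
diffeomorphic. So of the two homotopy equivalent parallelizable manifolds
$S^1\times L(7,1)$ and $S^1\times L(7,2)$ only the first is origami. Taking $Y$
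hyperbolic gives aspherical examples. Theorem \ref{thm:mapping_tori} also rules
out all oriented $T^3$-bundles over the circle with $b_2=0$, among them the Inoue
surfaces $S_M$.

\subsection{Prescribed Intersection Form}

For $n\ge2$ consider the group
\[
  G_n=\big\langle\, x_1,\dots,x_n,\ y_{ij}\ (i<j)\ \big|\
  [x_i,x_j]=y_{ij}^2\,\big\rangle .
\]
Take the connected sum of one copy of $S^1\times S^3$ for each generator, and do
surgery on one loop for each relation. The result $N_n$ has fundamental group
$G_n$ and Euler characteristic $2-2n$. Hence $b_1(N_n)=n$ and $b_2(N_n)=0$.

\begin{lemma}\label{lem:lyndon}
Every homomorphism from $G_n$ to a free group has cyclic image.
\end{lemma}

\begin{proof}
This rests on a result of Lyndon \cite{lyndon}, which has the following short
proof. The group $\langle a,b,y\mid[a,b]=y^2\rangle$ is the fundamental group of
the non-orientable surface $P$ of genus three. A surjection from it onto a free
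group of rank two would give a two-dimensional subspace of $H^1(P;\Z/2)$ on which
the cup product vanishes. That is impossible for a non-degenerate form of rank
three. So all images of this group in free groups are cyclic. It follows that the
images of the $x_i$ commute, and then the images of the $y_{ij}$ are trivial.
\end{proof}

\begin{theorem}\label{thm:forms}
Let $X$ be any closed connected oriented 4-manifold. If
$4n>4b_1(X)+5b_2(X)+4$, then $X\#N_n$ has the same intersection form as $X$ and
has no origami form.
\end{theorem}

\begin{proof}
The image of $\pi_1(X)$ in a free group is free of rank at most $b_1(X)$. With
Lemma \ref{lem:lyndon} this gives $c(X\#N_n)\le b_1(X)+1$. If there were an
origami form, Theorem \ref{thm:inequality} would give
$4b_1(X)+4n\le5b_2(X)+8b_1(X)+4$.
\end{proof}

Taking for $X$ a connected sum of copies of $\CP^2$, $\overline{\CP}{}^2$ and
$S^2\times S^2$ shows that no fixed number of such summands makes every closed
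oriented 4-manifold origami.

\section{Exceptional Pieces and Symplectic Manifolds}\label{sec:exceptional}

We have not been able to exclude summands of kind (III) from Theorem
\ref{thm:classification}. We close by showing that they can occur only if there
is a closed symplectic manifold of a very particular sort.

\begin{proposition}\label{prop:exceptional}
In an exceptional piece $e_0=1$. If an exceptional piece exists, then there is a
closed symplectic 4-manifold with $b_1=2$ and $b_2=1$.
\end{proposition}

\begin{proof}
Let $s$ be the number of spheres. Then $\chi(M)=s-1$ and $\sigma(M)=1-s$, so
$K^2=1-s$. With the notation of Theorem \ref{thm:taubes} we have
$K_0^2=\sigma(M_0)=1-s+k$.

Suppose $K_0\cdot B_0=0$. Since $B_0^\perp$ is negative definite and $K_0^2\ge0$,
the class $K_0$ is torsion. Then $k=s-1$ and $\sigma(M_0)=0$. Take a connected
fourfold cover $\tilde M$, which exists because $b_1(M)>0$. The spheres lift to
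$4s$ disjoint spheres of negative square, so $b^-(\tilde M)\ge4s$. The
corresponding cover $\tilde M_0$ of the minimal model then has
$b^+=b^-\ge4s-4k=4$. But a closed symplectic 4-manifold with torsion canonical
class has $b^+\le3$, by Bauer \cite{bauer} and Li \cite{li}.

So $K_0\cdot B_0\ge1$. By \eqref{eq:KB} and Lemma \ref{lem:exact} we get
$2-e_0\ge1+k$, so $e_0=1$ and $k=0$. Now $K^2\ge0$ gives $s\le1$. If $s=0$, then
$M$ is the required manifold. If $s=1$ and $e_1=-n$, we expand $K$ in the
orthogonal basis $B_0,B_1$ and obtain
\[
  0=K^2=1-\frac{(n-2)^2}{n}.
\]
As $n\ne1$, this gives $n=4$. The symplectic sum \cite{gompf} of $M$ and $\CP^2$
along $B_1$ and a conic replaces a neighborhood of $B_1$ by a rational homology
ball. It has $b_1=2$ and $b_2=1$.
\end{proof}

\begin{corollary}\label{cor:spheres}
Let $X$ have $b_2(X)=0$ and an origami form. Assume that no component of the fold
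has type $(2,1)$, or that there is no closed symplectic 4-manifold with $b_1=2$
and $b_2=1$. Then $X$ is diffeomorphic to $S^4$ or to a connected sum of fibered
circle bundles and copies of $Q$. In particular, if $X$ is a homotopy sphere,
then it is diffeomorphic to $S^4$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:exceptional} either assumption excludes kind (III).
Manifolds of kinds (I) and (II) are not simply connected.
\end{proof}

By Section \ref{sec:motivating} all manifolds in this list have origami forms. A
symplectic manifold with $b_1=2$ and $b_2=1$ would not be ruled, and it would
have $\chi=-1$ and $c_1^2=1$. It would violate the conjectured symplectic
Bogomolov--Miyaoka--Yau inequality $c_1^2\le3\chi$. It would also answer
negatively Gompf's question whether a symplectic 4-manifold of negative Euler
characteristic must be ruled (see \cite{gompf,kotschick}). We know of no such
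manifold. An origami form on an exotic 4-sphere would produce one.

\begin{thebibliography}{99}

\bibitem{atiyah_bott} M.~F. Atiyah and R.~Bott, \emph{A Lefschetz fixed point
formula for elliptic complexes. II. Applications}, Ann. of Math. 88 (1968),
451--491.

\bibitem{bauer} S.~Bauer, \emph{Almost complex 4-manifolds with vanishing first
Chern class}, J. Differential Geom. 79 (2008), 25--32.

\bibitem{baykur} R.~\.I. Baykur, \emph{K\"ahler decomposition of 4-manifolds},
Algebr. Geom. Topol. 6 (2006), 1239--1265.

\bibitem{vb} J.~von Bergmann, \emph{Pseudo-holomorphic maps into folded
symplectic four-manifolds}, arXiv preprint, November 2005.

\bibitem{cannas} A.~Cannas da Silva, \emph{Fold-forms for four-folds},
J. Symplectic Geom. 8 (2010), 189--203.

\bibitem{cgp} A.~Cannas da Silva, V.~Guillemin and A.~R. Pires,
\emph{Symplectic origami}, Int. Math. Res. Not. (2011), 4252--4293.

\bibitem{cgw} A.~Cannas da Silva, V.~Guillemin and C.~Woodward, \emph{On the
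unfolding of folded symplectic structures}, Math. Res. Lett. 7 (2000), 35--53.

\bibitem{cw} G.~R. Cavalcanti and B.~Wensink, \emph{Symplectizing stable
generalized complex four-manifolds}, arXiv:2611.29572.

\bibitem{gompf} R.~E. Gompf, \emph{A new construction of symplectic manifolds},
Ann. of Math. 142 (1995), 527--595.

\bibitem{gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic
manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{hantzsche} W.~Hantzsche, \emph{Einlagerung von Mannigfaltigkeiten in
euklidische R\"aume}, Math. Z. 43 (1938), 38--58.

\bibitem{holm_pires} T.~Holm and A.~R. Pires, \emph{The topology of toric
origami manifolds}, arXiv:1211.6435.

\bibitem{kotschick} D.~Kotschick, \emph{Minimizing Euler characteristics of
symplectic four-manifolds}, Proc. Amer. Math. Soc. 134 (2006), 3081--3083.

\bibitem{km} P.~B. Kronheimer and T.~S. Mrowka, \emph{The genus of embedded
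surfaces in the projective plane}, Math. Res. Lett. 1 (1994), 797--808.

\bibitem{li} T.-J. Li, \emph{Quaternionic bundles and Betti numbers of
symplectic 4-manifolds with Kodaira dimension zero}, Int. Math. Res. Not.
(2006), Art. ID 37385.

\bibitem{liu} A.-K. Liu, \emph{Some new applications of general wall crossing
formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996),
569--585.

\bibitem{lyndon} R.~C. Lyndon, \emph{The equation $a^2b^2=c^2$ in free groups},
Michigan Math. J. 6 (1959), 89--95.

\bibitem{mcduff} D.~McDuff, \emph{The structure of rational and ruled symplectic
4-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem{mst} J.~W. Morgan, Z.~Szab\'o and C.~H. Taubes, \emph{A product formula
for the Seiberg--Witten invariants and the generalized Thom conjecture},
J. Differential Geom. 44 (1996), 706--788.

\bibitem{morgan_tian} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e
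conjecture}, Clay Math. Monographs 3, Amer. Math. Soc., 2007.

\bibitem{taubes1} C.~H. Taubes, \emph{The Seiberg--Witten invariants and
symplectic forms}, Math. Res. Lett. 1 (1994), 809--822.

\bibitem{taubes2} C.~H. Taubes, \emph{SW $\Rightarrow$ Gr: from the
Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9
(1996), 845--918.

\bibitem{thurston} W.~P. Thurston, \emph{Some simple examples of symplectic
manifolds}, Proc. Amer. Math. Soc. 55 (1976), 467--468.

\bibitem{waldhausen} F.~Waldhausen, \emph{On irreducible 3-manifolds which are
sufficiently large}, Ann. of Math. 87 (1968), 56--88.

\bibitem{wendl} C.~Wendl, \emph{Holomorphic curves in low dimensions}, Lecture
Notes in Math. 2216, Springer, 2018.

\end{thebibliography}
\end{document}
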